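\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{prpstn*}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{A short proof of Maynard's Brun--Titchmarsh theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maynard proved that a reduced residue class modulo $q$ contains fewer than $2\Li(x)/\phi(q)$ primes up to $x$ whenever $x\ge q^8$ and $q$ exceeds an effective constant. We give a short proof with the same exponent, the same strict inequality and an effective constant. Apart from textbook material it uses only Burgess's character sum bound and Graham's mean square estimate for sieve weights. It needs no Deuring--Heilbronn theorem, no tables of zero-free regions and no machine computation.
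\end{abstract}
\maketitle

\section{Introduction}
For coprime positive integers $a$ and $q$, write $\pi(x;q,a)$ for the number of primes $p\le x$ with $p\equiv a\pmod q$. One expects this to be close to $\Li(x)/\phi(q)$ even when $q$ is a power of $x$. In that range sieve methods give an upper bound of the right order, and its standard form is due to Montgomery and Vaughan \cite{MV}.

\begin{prpstn*}[Brun--Titchmarsh Theorem]
If $x>q$ then
\[\pi(x;q,a)\le\frac{2x}{\phi(q)\log(x/q)}.\]
\end{prpstn*}

Maynard \cite{Maynard} removed the loss caused by the factor $\log(x/q)$, showing that $\pi(x;q,a)<2\Li(x)/\phi(q)$ for $x\ge q^8$ and large $q$. His proof uses the methods developed for Linnik's constant. When there is a Siegel zero it appeals to sharp forms of the Deuring--Heilbronn phenomenon and of the log-free density theorem. Otherwise it combines three density estimates with the zero-free regions tabulated by Heath-Brown \cite{HB} and Xylouris \cite{Xylouris}, and ends with a computer calculation in more than twenty cases.

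Motohashi \cite{MotIV} has obtained a related inequality, with an unspecified exponent, from the Linnik--Fogels--Gallagher prime number theorem. Zhao \cite{Zhao}, building on Pintz \cite{Pintz} and on the same tables, states a bound with constant $2+\varepsilon$ when $\log x/\log q$ is fixed and at least $5$. Recently OpenAI \cite{OpenAI} announced that no Dirichlet $L$-function vanishes in $\Re s>11/12$. Together with a classical density estimate this yields an asymptotic formula for $x\ge q^8$, but it is a far deeper statement than Maynard's theorem. We use none of these results.

Our purpose is to prove Maynard's theorem directly, in a few pages, with constants that can be checked by hand. We do not consider the companion lower bounds of \cite{Maynard}.

\section{Notation}
Throughout, $x$ is large, and
\[Q=x^{1/8},\qquad \cL=\log Q,\qquad q\le Q,\qquad (a,q)=1,\qquad \epsilon=10^{-3}.\]
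The symbol $o(1)$ refers to $x\to\infty$. All estimates are effective, and uniform in $q$ and $a$. We write $\Li(x)=\int_2^x dy/\log y$, and $\tau_k$ is the $k$-fold divisor function.

Characters are taken modulo $q$, and $\chi_0$ is the principal one. A \emph{zero} means a zero $\rho=\beta+i\gamma$ with $\beta\ge1/2$ of some $L(s,\chi)$ with $\chi\ne\chi_0$. Zeros are counted with multiplicity, and separately for each character. We put
\[\lambda_\rho=(1-\beta)\cL,\qquad\text{so that}\qquad x^{\beta-1}=e^{-8\lambda_\rho}.\]
In this paper a \emph{Siegel zero} is a real zero, belonging to a real character, with $\lambda_\rho\le1/7$.

\section{Main Result}
\begin{thrm}[Maynard]\label{main}
There is an effectively computable $q_1$ such that
\[\pi(x;q,a)<\frac{2\Li(x)}{\phi(q)}\]
whenever $q\ge q_1$, $x\ge q^8$ and $(a,q)=1$.
\end{thrm}

The theorem follows on taking $q_1=x_0^{1/8}$ in the next statement.

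\begin{prpstn}\label{prop}
There is an effectively computable $x_0$ such that the following hold for $x\ge\max(x_0,q^8)$.
\begin{enumerate}
\item[(i)] If $1-\delta$ is a Siegel zero, then
\[\pi(x;q,a)\le\Bigl(2-\frac{\delta\log x}{40}\Bigr)\frac{\Li(x)}{\phi(q)}.\]
\item[(ii)] If there is no Siegel zero, then $\pi(x;q,a)\le1.999\Li(x)/\phi(q)$.
\end{enumerate}
\end{prpstn}

Two things make the proof short. In (i) we ignore every other zero. The Siegel zero makes the weights $\sum_{d\mid n}\chi(d)d^{-\delta}$ equidistributed modulo $q$, and one application of Selberg's sieve to them already gives a constant below $2$. These weights come from Motohashi's work on the Deuring--Heilbronn phenomenon; see \cite{MotTata} and \cite[(4.1)]{MotII}. In (ii) every density estimate counts all zeros at once, so there is no need to divide them into boxes or to pick representatives.

Granville's version \cite{Granville} of OpenAI's exclusion of Siegel zeros shows that (i) is in fact vacuous for large $x$. We prove (i) independently of that work.

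We use textbook facts about $\zeta(s)$ and $L(s,\chi)$, as in \cite{Davenport}, the Brun--Titchmarsh theorem, and the following three results.

\begin{prpstn*}[Burgess \cite{Burgess}]
For $\chi\ne\chi_0$ and $\varepsilon>0$ we have $\sum_{n\le y}\chi(n)\ll_\varepsilon y^{2/3}q^{1/9+\varepsilon}$. Hence there is $B=Q^{1/3+o(1)}$ such that
\begin{equation}\label{burgess}
\Bigl|\sum_{n\le y}\chi(n)\Bigr|\le y^{2/3}B^{1/3}\qquad(\chi\ne\chi_0,\ y>0).
\end{equation}
\end{prpstn*}

\begin{prpstn*}[Graham \cite{Graham1}]
For $1\le U<V$ let
\[\Psi_{U,V}(n)=\sum_{d\mid n}\mu(d)\frac{\log^+(V/d)-\log^+(U/d)}{\log(V/U)}.\]
Then $\Psi_{U,V}(1)=1$, $\Psi_{U,V}(n)=0$ for $1<n\le U$, and for $y\ge U$
\begin{equation}\label{graham}
\sum_{1<n\le y}\Psi_{U,V}(n)^2=y\,\frac{\log(\min(y,V)/U)+O(1)}{\log^2(V/U)}.
\end{equation}
\end{prpstn*}

\begin{prpstn*}[Selberg's sieve, see \cite{HR}]
Let $c_n\ge0$ be supported on finitely many integers coprime to $q$, and let $k$ run over squarefree integers coprime to $q$. Suppose that $\sum_{k\mid n}c_n=g(k)Y+E_k$, where $g$ is multiplicative and $0<g(p)<1$. Then for $R>1$
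\[\sum_{p>R}c_p\le\frac YG+\sum_{k\le R^2}\tau_3(k)|E_k|,\qquad G=\sum_{k\le R}\prod_{p\mid k}\frac{g(p)}{1-g(p)}.\]
\end{prpstn*}

\section{Case 1: A Siegel Zero}
Let $1-\delta$ be a Siegel zero, belonging to the real character $\chi$. Put
\[\eta=\delta\log x\le\frac87,\qquad \ell=L(1+\delta,\chi),\qquad R=\delta x^{0.37}.\]
The effective bound $\delta\gg q^{-1/2}(\log q)^{-2}$ of \cite[Chapter 14]{Davenport} gives
\begin{equation}\label{delta}
\delta\ge x^{-1/16-o(1)}.
\end{equation}
Let $r_z(n)=\sum_{d\mid n}\chi(d)d^{-z}$ and $r=r_\delta$. The function $r$ is multiplicative and non-negative, with Dirichlet series $\zeta(s)L(s+\delta,\chi)$. Define $g$ multiplicatively on squarefree integers by
\begin{equation}\label{g}
1-g(p)=\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac{\chi(p)}{p^{1+\delta}}\Bigr),\qquad\text{so that}\qquad\frac{g(p)}{1-g(p)}=\sum_{j\ge1}\frac{r(p^j)}{p^j}>0.
\end{equation}

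\begin{lmm}\label{level}
Let $\vartheta=1$ if $\chi(a)=1$, and $\vartheta=\eta$ if $\chi(a)=-1$. For $1\le y\le x$ and squarefree $k\le x$ coprime to $q$,
\[\sum_{\substack{n\le y,\ k\mid n\\ n\equiv a\,(q)}}r(n)=g(k)\frac{\ell y}q+O\bigl(\vartheta x^{1/2+o(1)}k^{-1/2}\bigr).\]
\end{lmm}

\begin{proof}
Let $z$ be complex with $|z|\le2/\log x$, so that $d^{-z}$ has bounded size and variation on $[1,x]$. We claim that for $(b,q)=1$ and $0<u\le x$,
\begin{equation}\label{ap}
\sum_{\substack{n\le u\\ n\equiv b\,(q)}}r_z(n)=\frac uqL(1+z,\chi)+\chi(b)\frac{u^{1-z}}{q(1-z)}L(1-z,\chi)+O(u^{1/2}).
\end{equation}
For $u<1$ this follows from $L(1\pm z,\chi)\ll q$. For $u\ge1$ write $n=dm$, and note that $\chi(d)=\chi(b)\chi(m)$. Separating $d\le\sqrt u$ from $d>\sqrt u$, we find that the sum is
\[\sum_{d\le\sqrt u}\frac{\chi(d)}{d^z}\frac u{qd}+\chi(b)\sum_{m\le\sqrt u}\chi(m)\frac{(u/m)^{1-z}-u^{(1-z)/2}}{q(1-z)}+O(u^{1/2}).\]
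The partial sums of $\chi$ are $O(q)$, so $\sum_{d>\sqrt u}\chi(d)d^{-1\pm z}\ll qu^{-1/2}$, and \eqref{ap} follows.

From $r_z(pm)=r_z(p)r_z(m)-1_{p\mid m}\chi(p)p^{-z}r_z(m/p)$ we obtain
\begin{equation}\label{hecke}
\sum_{\substack{n\le y,\ k\mid n\\ n\equiv a\,(q)}}r_z(n)=\sum_{f\mid k}\frac{\mu(f)\chi(f)}{f^z}\,r_z(k/f)\sum_{\substack{m\le y/kf\\ kfm\equiv a\,(q)}}r_z(m).
\end{equation}
Insert \eqref{ap} on the right, and let $E_k(z)$ be the total error. It is holomorphic in $z$ and is $O(x^{1/2+o(1)}k^{-1/2})$. At $z=\delta$ the second main term of \eqref{ap} vanishes, and the first contributes $g(k)\ell y/q$. This settles the case $\chi(a)=1$.

Suppose that $\chi(a)=-1$. Since $r_0(n)=0$ whenever $\chi(n)=-1$, the left side of \eqref{hecke} vanishes at $z=0$. So does the main term belonging to each $f$, since it contains the factor $r_0(k/f)(1-\chi(k/f))$. Thus $E_k(0)=0$, and Schwarz's lemma gains a factor $\eta/2$ at $z=\delta$.
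\end{proof}

\begin{lmm}\label{mass}
We have
\[\sum_{n\le R}\frac{r(n)}n\ge\frac\ell{2\delta}\Bigl(1+0.53\eta+\frac{\eta^2}{12}\Bigr).\]
\end{lmm}

\begin{proof}
For $y\ge1$ put $D=y^{3/4}B^{1/4}$. By \eqref{burgess} and partial summation,
\begin{align*}
\sum_{n\le y}r(n)&=\sum_{d\le D}\frac{\chi(d)}{d^\delta}\Bigl\lfloor\frac yd\Bigr\rfloor+\sum_{m\le y/D}\ \sum_{D<d\le y/m}\frac{\chi(d)}{d^\delta}\\
&=\ell y+O\bigl(D+y(B/D)^{1/3}\bigr)=\ell y+O(y^{3/4}B^{1/4}).
\end{align*}
Partial summation and analytic continuation now give, for $4/5\le s<1$,
\[\sum_{n\le y}\frac{r(n)}{n^s}=\frac{\ell y^{1-s}}{1-s}+\zeta(s)L(s+\delta,\chi)+O(y^{3/4-s}B^{1/4}).\]
The constant term vanishes at $s=1-2\delta$. Therefore
\[H(y):=\sum_{n\le y}\frac{r(n)}n\Bigl(\frac ny\Bigr)^{2\delta}=\frac\ell{2\delta}+O\bigl((B/y)^{1/4}\bigr).\]
As $H(x)\ge x^{-2\delta}\gg1$, we have $\delta\ll\ell$. Also $B/R\le\delta^4$, by \eqref{delta} and the inequality $0.37-\frac1{24}>\frac5{16}$. Using $H(y)\ge0$ for $y<B$, we deduce that
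\[\sum_{n\le R}\frac{r(n)}n=H(R)+2\delta\int_1^RH(y)\frac{dy}y\ge\frac\ell{2\delta}\Bigl(1+2\delta\log\frac RB+O(\delta)\Bigr).\]
Here
\[2\delta\log\frac RB+O(\delta)=\eta\Bigl(0.74-\frac1{12}-\frac{2\log(1/\delta)}{\log x}+o(1)\Bigr).\]
Finally,
\[\frac{2\log(1/\delta)}{\log x}+\frac\eta{12}\le\frac18+o(1).\]
Indeed each term is at most $\frac18+o(1)$, the first is $o(1)$ if $\delta>(\log x)^{-2}$, and the second is $o(1)$ otherwise. Since $0.74-\frac1{12}-\frac18>0.53$, the lemma follows.
\end{proof}

We apply Selberg's sieve to $r(n)$, restricted to $n\le y$ and $n\equiv a\pmod q$. By \eqref{g}, and because $r(p^j)=1$ for $p\mid q$,
\[G\ge\sum_{\substack{n\le R\\(n,q)=1}}\frac{r(n)}n\ge\frac{\phi(q)}q\sum_{n\le R}\frac{r(n)}n.\]
Lemmas \ref{level} and \ref{mass} therefore give, for $R\le y\le x$,
\begin{equation}\label{sieved}
\sum_{\substack{R<p\le y\\ p\equiv a\,(q)}}\bigl(1+\chi(a)p^{-\delta}\bigr)\le Cy+E,
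\end{equation}
where
\[C=\frac{2\delta}{\phi(q)(1+0.53\eta+\eta^2/12)},\qquad E=\vartheta x^{1/2+o(1)}R.\]

Let $u(y)=(1-y^{-\delta})^{-1}$. This function is decreasing, and the inequality $t/(1-e^{-t})\le1+t/2+t^2/12$ shows that
\[1\le u(y)\le\frac{1+\eta/2+\eta^2/12}{\delta\log y}\qquad(2\le y\le x).\]
In particular $u(R)\ll1/\eta$, as $R\ge x^{0.3}$. If $\chi(a)=-1$, partial summation in \eqref{sieved} gives
\[\pi(x;q,a)\le R+C\int_R^xu(y)\,dy+u(R)(CR+E).\]
If $\chi(a)=1$, then \eqref{sieved} gives $\pi(x;q,a)\le R+Cx+E$. So in both cases
\begin{align*}
\pi(x;q,a)&\le C\int_2^xu(y)\,dy+x^{1/2+o(1)}R\\
&\le\frac{2\Li(x)}{\phi(q)}\cdot\frac{1+0.5\eta+\eta^2/12}{1+0.53\eta+\eta^2/12}+\delta x^{0.87+o(1)}.
\end{align*}
The second fraction has denominator less than $2$, so it is at most $1-0.015\eta$. The last term is $o(\eta\Li(x)/\phi(q))$, because $x/q\ge x^{0.875}$. This proves Proposition \ref{prop}(i).

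\section{Case 2: No Siegel Zero}
\subsection{A Smoothed Sum over Primes}
Fix a smooth function $w:(0,\infty)\to[0,1]$ which equals $1$ on $[\epsilon,1]$ and vanishes outside $[\epsilon/2,1+\epsilon]$. Its Mellin transform $\widehat w(s)=\int_0^\infty w(y)y^{s-1}dy$ is entire, and is $O((1+|s|)^{-3})$ in any fixed vertical strip. We detect the congruence with characters. The prime number theorem for $\chi_0$ and the explicit formula for the other characters give
\begin{equation}\label{explicit}
\frac{\phi(q)}x\sum_{n\equiv a\,(q)}\Lambda(n)w(n/x)\le1+\epsilon+\sum_\rho|\widehat w(\rho)|e^{-8\lambda_\rho}+o(1).
\end{equation}
Here the primes dividing $q$ and the terms with $\beta<1/2$ have contributed $O(qx^{-1/2}\log x)=o(1)$.

\subsection{Reduction to a Sum over Zeroes}
For a constant $T\ge2$ put
\[\omega(\rho)=\frac{T^2}{|\rho+T|^2}\le1,\qquad\cZ=\{\rho:\ \lambda_\rho\le2\log\cL,\ |\gamma|\le\cL^6\}.\]
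If $|\gamma|$ exceeds a constant depending only on $w$, then $|\widehat w(\rho)|\le(1+|\rho|)^{-2}\le\omega(\rho)$. For the other $\rho\in\cZ$ we have $|\widehat w(\rho)|\le\widehat w(\beta)\le1+\epsilon+o(1)$, while $\omega(\rho)\to1$ uniformly as $T\to\infty$. We may therefore fix an absolute constant $T$ such that
\[|\widehat w(\rho)|\le(1+2\epsilon)\omega(\rho)\qquad(\rho\in\cZ).\]

Every zero satisfies $\widehat w(\rho)\ll\omega(\rho)/(1+|\gamma|)$, and Lemma \ref{first} below implies that
\[\sum_{\lambda_\rho\ge\lambda}\omega(\rho)e^{-8\lambda_\rho}\ll\cL^5e^{-3\lambda}\qquad(\lambda\ge0).\]
Taking $\lambda=2\log\cL$, and then $\lambda=0$ for the zeros with $|\gamma|>\cL^6$, we see that zeros outside $\cZ$ contribute $O(1/\cL)$ to \eqref{explicit}. The Brun--Titchmarsh theorem gives $\pi(\epsilon x;q,a)\le3\epsilon\Li(x)/\phi(q)$. Hence
\begin{equation}\label{reduction}
\pi(x;q,a)\le\Bigl(1+4\epsilon+(1+2\epsilon)\sum_{\rho\in\cZ}\omega(\rho)e^{-8\lambda_\rho}+o(1)\Bigr)\frac{\Li(x)}{\phi(q)}.
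\end{equation}

\section{Zero Density Estimates}
We need three estimates, none of which assumes anything about Siegel zeros. The first is crude. The second will handle the zeros with $\lambda_\rho>1$, and the third those with $\lambda_\rho\le1$.

\begin{lmm}\label{first}
For $\lambda\ge0$ we have $\sum_{\lambda_\rho\le\lambda}\omega(\rho)\ll\cL^5e^{5\lambda}$.
\end{lmm}

\begin{lmm}\label{second}
For $\lambda\ge1$ we have
\[\sum_{\rho\in\cZ,\ \lambda_\rho\le\lambda}\omega(\rho)\le21.3\,e^{3.34\lambda}.\]
\end{lmm}

\begin{lmm}\label{third}
We have
\[\sum_{\rho\in\cZ,\ \lambda_\rho\le1}h(\lambda_\rho)\le\frac{11}{12}+o(1),\qquad\text{where}\quad h(\lambda)=\Bigl(\frac{2+\lambda}{2(1+\lambda)^2}-\frac1{12}\Bigr)^2-\frac1{12}.\]
\end{lmm}

The first two are proved by applying Jensen's inequality to a mollified $L$-function. This method goes back to Bohr and Landau, Carlson and Littlewood. We use it in the following form.

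\begin{lmm}\label{jensen}
Let $c(n)=\sum_{d\mid n}\xi_d$, where $\xi_d$ has finite support and $|\xi_d|\le\tau_3(d)$. Suppose that $c(1)=1$ and that $c(n)=0$ for $1<n\le Q^{1/2}$. For $\chi\ne\chi_0$ put
\[S(y,\chi)=\sum_{1<n\le y}c(n)\chi(n)(n/y)^T.\]
Then, uniformly for $1/4\le\sigma<1$,
\[\sum_{\substack{L(\rho,\chi)=0\\ \beta>\sigma}}(\beta-\sigma)\omega(\rho)\le\Bigl(\frac12+o(1)\Bigr)T^2I,\qquad I=\int_1^\infty\frac{|S(y,\chi)|^2}{y^{2\sigma+1}}\,dy.\]
\end{lmm}

\begin{proof}
Define $A$ by $1+A(s)=L(s,\chi)\sum_d\xi_d\chi(d)d^{-s}$. The function $S(y,\chi)$ is bounded in $y$, and
\[\frac{A(s)}{s+T}=\int_1^\infty S(y,\chi)y^{-s-1}dy\qquad(\Re s>0).\]
Put $b=T+\sigma$ and $s_0=T+2\sigma$. The map $z(s)=(s-s_0)/(s+T)$ takes the half-plane $\Re s>\sigma$ onto the unit disc, and
\[1-|z(\rho)|^2=\frac{4b(\beta-\sigma)}{|\rho+T|^2}.\]
By the Paley--Wiener and Plancherel theorems, $A$ belongs as a function of $z$ to the Hardy space $H^2$ of the disc, with
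\[\|A\|^2=\frac b\pi\int_{-\infty}^\infty\frac{|A(\sigma+it)|^2}{b^2+t^2}\,dt=2bI.\]
Since $1+A$ vanishes at each $\rho$, Jensen's inequality gives
\[|1+A(s_0)|^2\prod_\rho|z(\rho)|^{-2}\le\|1+A\|^2\le|1+A(s_0)|^2+\|A\|^2.\]
The product is at least $1+\sum_\rho(1-|z(\rho)|^2)$, and $|A(s_0)|\le\sum_{n>Q^{1/2}}\tau_4(n)n^{-2}=o(1)$. Thus $\sum_\rho(1-|z(\rho)|^2)\le(2+o(1))bI$, which is the assertion.
\end{proof}

\subsection{First Zero Density Estimate}
In Lemma \ref{first} we may assume that $\lambda\le\cL/2$. Take $\xi_d=\mu(d)$ for $d\le Q$, and $\xi_d=0$ otherwise. Then $S(y,\chi)=0$ for $y\le Q$. For $y>Q$, orthogonality gives
\[\sum_{\chi\ne\chi_0}|S(y,\chi)|^2\le(y+q)\sum_{n\le y}\tau_2(n)^2\ll y^2\log^3y.\]
The left side is also $O(Q^5)$, because each $d\le Q$ contributes $O(q)$ to $S(y,\chi)$. We use the first bound for $y\le Q^{5/2}$ and the second for larger $y$. Lemma \ref{jensen} yields
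\[\sum_{\beta>\sigma}(\beta-\sigma)\omega(\rho)\ll\cL^4Q^{5(1-\sigma)}.\]
The choice $\sigma=1-(\lambda+1)/\cL$ proves Lemma \ref{first}.

\subsection{Second Zero Density Estimate}
In Lemma \ref{second} we may assume that $\lambda\le2\log\cL$. Let $\mathcal X$ be the set of characters having a zero in $\cZ$. Since $\omega(\rho)\gg\cL^{-12}$ on $\cZ$, Lemma \ref{first} shows that $|\mathcal X|\ll\cL^{27}$.

We take the mollifier of Graham \cite{Graham2} and Heath-Brown \cite[Section 11]{HB}, namely $c(n)=\Psi(n)\Theta(n)$ with $\Psi=\Psi_{U,V}$ and $\Theta=\Psi_{1,W}$. Our parameters are
\[W=Q^{1/6},\qquad U=Q^{2/3+\epsilon},\qquad V=UQ^{1/2},\qquad X=Q^{5/3+2\epsilon}.\]
Both $\Psi\Theta$ and $\Theta^2$ have the form $\sum_{d\mid n,\,d\le D}\xi_d$ with $|\xi_d|\le\tau_3(d)$, where $D=VW$ and $D=W^2$ respectively. For any such sum, any $\chi\ne\chi_0$ and $y\ge1$, \eqref{burgess} and partial summation give
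\begin{equation}\label{typeI}
\sum_{1<n\le y}\Bigl(\sum_{d\mid n,\ d\le D}\xi_d\Bigr)\chi(n)(n/y)^T\ll y^{2/3}(DB)^{1/3}Q^{o(1)}.
\end{equation}

We have $S(y,\chi)=0$ for $y\le U$. For $y>U$ we use the inner product
\[\langle f_1,f_2\rangle=\sum_{1<n\le y}f_1(n)\overline{f_2(n)}(n/y)^T.\]
By partial summation, the weight $(n/y)^T$ divides the main term of \eqref{graham} by $T+1$ and leaves an error of the same order. Hence
\[\langle\Psi,\Psi\rangle\le\frac{2y}{T\cL},\qquad\langle\Theta,\Theta\rangle\le\frac{6y}{T\cL}.\]
For $\chi\ne\chi'$, \eqref{typeI} gives $\langle\Theta\overline\chi,\Theta\overline{\chi'}\rangle\ll yQ^{-\epsilon/4}$. Now $S(y,\chi)=\langle\Psi,\Theta\overline\chi\rangle$, so Bombieri's form of Bessel's inequality \cite{Bombieri} shows that
\begin{equation}\label{bessel}
\sum_{\chi\in\mathcal X}|S(y,\chi)|^2\le\langle\Psi,\Psi\rangle\max_{\chi\in\mathcal X}\sum_{\chi'\in\mathcal X}|\langle\Theta\overline\chi,\Theta\overline{\chi'}\rangle|\le\frac{(12+o(1))y^2}{T^2\cL^2}.
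\end{equation}

Apply Lemma \ref{jensen} with $\sigma=1-\nu/\cL$, where $\nu=\lambda+\frac12\ge\frac32$, and sum over $\chi\in\mathcal X$. By \eqref{typeI} we have $S(y,\chi)\ll y^{2/3}X^{1/3}Q^{-\epsilon/4}$. So the range $y>X$ contributes $\cL^{O(1)}Q^{-\epsilon/2}$, which is negligible. For $y\le X$ we use \eqref{bessel}, and obtain
\[\frac1{2\cL}\sum_{\rho\in\cZ,\ \lambda_\rho\le\lambda}\omega(\rho)\le\frac{6+o(1)}{\cL^2}\int_0^Xy^{2\nu/\cL-1}dy=\frac{3+o(1)}{\nu\cL}e^{(10/3+4\epsilon)\nu}.\]
The sum is therefore at most $(4+o(1))e^{(10/3+4\epsilon)(\lambda+1/2)}$. Since $4e^{5/3+2\epsilon}<21.3$, Lemma \ref{second} follows.

\subsection{Third Zero Density Estimate}
The method here is that of Heath-Brown \cite[Sections 3 and 12]{HB}. Pintz \cite{Pintz} showed that it can count zeros rather than characters; see also \cite{Zhao}. We use a rational kernel, for which this extension is immediate. Let
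\[F(z)=\frac12\Re\Bigl(\frac1{1+z}+\frac1{(1+z)^2}\Bigr),\]
so that $F(0)=1$ and $h(\lambda)=(F(\lambda)-\frac1{12})^2-\frac1{12}$. For real $y$ and $b=1+\lambda\ge1$,
\begin{equation}\label{kernel}
F(\lambda+iy)=\frac{b^3+b^2+(b-1)y^2}{2(b^2+y^2)^2}\ge\frac{b^3+b^2}{2b^4(1+y^2)^2}=F(\lambda)F(iy)>0.
\end{equation}
For $|t|\le2\cL^6$ put $s=1+1/\cL+it$, and define
\begin{gather*}
\varpi(n)=\frac{\Lambda(n)\chi_0(n)}{2\cL\,n^{1+1/\cL}}\Bigl(1+\frac{\log n}\cL\Bigr),\\
K(t,\chi)=\Re\sum_n\varpi(n)\chi(n)n^{-it}=\frac12\Re\Bigl(-\frac1\cL\frac{L'}L(s,\chi)+\frac1{\cL^2}\Bigl(\frac{L'}L\Bigr)'(s,\chi)\Bigr).
\end{gather*}

\begin{lmm}\label{local}
We have $K(t,\chi_0)=F(i\cL t)+o(1)$. If $\chi\ne\chi_0$ and $\mathcal A$ is any collection of at most $600$ zeros of $L(s,\chi)$, possibly empty, then
\[K(t,\chi)\le\frac1{12}-\sum_{\rho\in\mathcal A}F\bigl(\lambda_\rho+i\cL(t-\gamma)\bigr)+o(1).\]
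\end{lmm}

\begin{proof}
The function $\zeta'/\zeta(s)+1/(s-1)$ and its derivative are $O(\log^2(|t|+2))$, and removing the primes dividing $q$ changes $K$ by $o(1)$. This gives the first claim.

For the second, choose $\kappa\in[\frac15,\frac14]$ so that no zero lies on the circle with centre $s$ and radius $\kappa$. The differentiated Poisson--Jensen formula reads
\[\Re\frac{L'}L(s,\chi)=\sum_{|s-\rho|<\kappa}\Re\Bigl(\frac1{s-\rho}-\frac{s-\rho}{\kappa^2}\Bigr)+\frac1{\pi\kappa}\int_0^{2\pi}\cos\theta\,\log|L(s+\kappa e^{i\theta},\chi)|\,d\theta.\]
On the right half of the circle, $\bigl|\log|L|\bigr|\le\log\zeta(1+1/\cL)=o(\cL)$. By \eqref{burgess} and partial summation, $L(z,\chi)\ll|z|\cL\max(1,B^{1-\Re z})$ for $\Re z\ge3/4$. So on the left half $\log|L|\le\frac13\kappa\cL|\cos\theta|+o(\cL)$. The integral term is thus at least $-\cL/6-o(\cL)$.

Each term of the sum is non-negative, so we may keep only those with $|s-\rho|\le\Delta:=\cL^{-1/4}$. There are $O(\cL)$ of these, and their parts $(s-\rho)/\kappa^2$ total $o(\cL)$. Moreover the Hadamard product, with the usual bound for the number of zeros in a strip of unit height, gives
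\[\Bigl(\frac{L'}L\Bigr)'(s,\chi)=-\sum_{|s-\rho|\le\Delta}\frac1{(s-\rho)^2}+O(\cL\Delta^{-2}).\]
This proves the stated inequality with the sum taken over $|s-\rho|\le\Delta$. By \eqref{kernel} we may discard the zeros not in $\mathcal A$. We may then add the remaining members of $\mathcal A$, since each contributes $O(1/(\Delta\cL))=o(1)$.
\end{proof}

To prove Lemma \ref{third}, take any $N$ zeros $\rho_j\in\cZ$ with $\lambda_j:=\lambda_{\rho_j}\le1$, where $1\le N\le600$. Let $\chi_j$ be their characters and $\gamma_j$ their ordinates. Put
\[\alpha_j=F(\lambda_j)-\frac1{12},\qquad P_{jk}=1_{\chi_j=\chi_k}F\bigl(i\cL(\gamma_j-\gamma_k)\bigr),\qquad Y=\sum_{j,k}P_{jk}\alpha_j\alpha_k.\]
Then $\frac7{24}\le\alpha_j\le1$, $0\le P_{jk}\le1$ and $P_{jj}=1$. In particular $Y\ge\sum_j\alpha_j^2$ and $Y\asymp1$. Lemma \ref{local} and \eqref{kernel} give
\begin{gather*}
-K(\gamma_j,\chi_j)\ge\sum_kP_{jk}F(\lambda_k)-\frac1{12}-o(1)\ge\sum_kP_{jk}\alpha_k-o(1),\\
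K(\gamma_j-\gamma_k,\chi_j\overline{\chi_k})\le P_{jk}+\frac1{12}1_{j\ne k}+o(1).
\end{gather*}
Hence the function $v(n)=\sum_j\alpha_j\chi_j(n)n^{-i\gamma_j}$ satisfies
\begin{gather*}
-\Re\sum_n\varpi(n)v(n)\ge Y-o(1),\\
\sum_n\varpi(n)|v(n)|^2\le Y+\frac1{12}\sum_{j\ne k}\alpha_j\alpha_k+o(1)\le\Bigl(1+\frac{N-1}{12}\Bigr)Y+o(1).
\end{gather*}
Since $\sum_n\varpi(n)=1+o(1)$, Cauchy's inequality yields
\[\sum_j\alpha_j^2\le Y\le\frac{11+N}{12}+o(1),\qquad\text{and so}\qquad\sum_jh(\lambda_j)\le\frac{11}{12}+o(1).\]
As $h(\lambda_j)\ge h(1)=1/576$, the case $N=600$ is impossible. We may therefore include all the zeros in question, and Lemma \ref{third} follows.

\section{Proof of Proposition \ref{prop}}
It remains to prove (ii), so assume that there is no Siegel zero. On $[0,1]$ the function $F-\frac1{12}$ is positive, decreasing and convex, so $h$ is decreasing and convex there. Direct calculation gives
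\[h(\tfrac17)=\bigl(\tfrac{283}{384}\bigr)^2-\tfrac1{12}>0.459>\tfrac{11}{24},\qquad h'(\tfrac17)>-1.56,\qquad h(1)=\tfrac1{576},\qquad h'(1)=-\tfrac7{48}.\]

By Lemma \ref{third}, at most one $\rho\in\cZ$ has $\lambda_\rho\le1/7$. The symmetry $(\chi,\rho)\mapsto(\overline\chi,\overline\rho)$ would force such a zero and its character to be real, making it a Siegel zero. Thus $\lambda_\rho>1/7$ throughout $\cZ$.

Next we check that
\begin{equation}\label{compare}
e^{-8\lambda}\le0.7\,h(\lambda)\qquad(1/7\le\lambda\le1).
\end{equation}
Bound $h$ from below by its tangent at $\frac17$ on $[\frac17,\frac38]$, and by its tangent at $1$ on $[\frac38,1]$. Both tangents exceed $0.09$ at $\frac38$. Since $e^{-8\lambda}$ is convex, it suffices to compare at the three endpoints, where
\[e^{-8/7}<0.32<0.7\times0.459,\qquad e^{-3}<0.7\times0.09,\qquad e^{-8}<0.7/576.\]

We apply \eqref{compare} and Lemma \ref{third} to the zeros with $\lambda_\rho\le1$, and Lemma \ref{second} to the others. For large $x$ this gives
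\begin{align*}
\sum_{\rho\in\cZ}\omega(\rho)e^{-8\lambda_\rho}&\le0.7\times\frac{11}{12}+o(1)+8\int_1^\infty21.3\,e^{-4.66\lambda}\,d\lambda\\
&<0.642+0.347<0.99.
\end{align*}
By \eqref{reduction} we conclude that $\pi(x;q,a)\le(1.996+o(1))\Li(x)/\phi(q)$. This completes the proof of Proposition \ref{prop}, and hence of Theorem \ref{main}.\qed

\end{document}
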